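\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{\sc Local boundedness for a doubly nonlinear nonlocal $p$-Laplace equation without Sobolev embedding or iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local boundedness estimate of Banerjee, Garain and Kinnunen for weak subsolutions of a doubly nonlinear parabolic fractional $p$-Laplace equation. The proof uses one cutoff function and one ordinary differential inequality. It needs no estimate of a Gagliardo seminorm, no Sobolev inequality and no iteration. It yields the optimal dependence on the parameter in front of the tail. This is the dependence stated originally when $sp<n$, and it corrects the stated one when $sp\geq n$.

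\medskip
\noindent Key words: Nonlocal Trudinger equation, fractional $p$-Laplace equation, local boundedness, level sets.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35K92, 35B45, 35R11.
\end{abstract}

\section{Introduction}
The subject of this note is the local upper bound for nonnegative subsolutions of
\begin{equation}\label{maineqn}
\partial_t(u^{p-1})+\mathcal{L}u=0\quad\text{in }\Omega\times(0,T),\qquad p\geq2.
\end{equation}
Here $\Omega\subset\R^n$ is open and
\[
\mathcal{L}u(x,t)=2\,\mathrm{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy,
\]
the factor $2$ being a normalization for the weak formulation. The kernel is measurable, and there are $s\in(0,1)$ and $\Lambda\geq1$ such that
\begin{equation}\label{kernel}
\Lambda^{-1}|x-y|^{-n-sp}\leq K(x,y,t)=K(y,x,t)\leq\Lambda|x-y|^{-n-sp}.
\end{equation}
The local model for \eqref{maineqn} is Trudinger's equation $\partial_t(u^{p-1})=\Delta_pu$, see \cite{KK}. Banerjee, Garain and Kinnunen \cite{BGK} bounded a subsolution of \eqref{maineqn} by its $L^p$ average and an arbitrarily small multiple $\delta$ of its tail. We prove their estimate by a simpler argument (Theorem \ref{main}), with the same power of $\delta$ when $sp<n$. When $sp\geq n$, the power printed in \cite{BGK} is too small for the estimate to be true, and we obtain the best possible one (Proposition \ref{sharp} and Remark \ref{comparison}).

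Estimates of this form originate in the work of Di Castro, Kuusi and Palatucci \cite{DKP} on the elliptic fractional $p$-Laplace equation. They used De Giorgi's iteration, and Brasco and Parini \cite{BP} gave a proof by Moser's iteration. The parabolic fractional $p$-Laplace equation was treated by Str\"omqvist \cite{Str}. Tails that are only integrable in time were allowed by Kassmann and Weidner \cite{KW} for $p=2$, and by Kumagai, Wang and Zhang \cite{KWZ} for $p>1$.

For \eqref{maineqn}, Ciani and Nakamura \cite{CN} have recently obtained a bound for signed subsolutions in terms of a time-integrated tail. That is a different estimate, which we do not reprove. Shang and Zhang \cite{SZ} consider the fast diffusion range of the doubly nonlinear equation. The proofs in \cite{BGK,CN,SZ} share three components: a Caccioppoli inequality for the Gagliardo seminorm, a parabolic Sobolev embedding in which $sp<n$ and $sp\geq n$ are handled separately, and an iteration over shrinking cylinders.

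Our argument uses none of the three. We fix one radially nonincreasing cutoff function $\psi$ and truncate the product $u\psi$ rather than $u$. Of the positive part of the energy we keep only the pairs $(x,y)$ with $x$ in the set $\{u\psi>k\}$, with $y$ outside it, and with $\psi(y)\geq\psi(x)$. On these pairs the cutoff function creates no error. Measuring how many of them there are gains a power of $|\{u\psi>k\}|$ directly (Lemma \ref{energy}). The level $k$ is then the only variable left, and one integration in $k$ ends the proof.

Several of the ideas come from earlier work. Multiplying by a high power of a cutoff function and interpolating away the loss is a device from the local maximum principle for nondivergence equations \cite[Theorem 9.20]{GT}. The differential inequality in the level is classical for global bounds \cite[Chapter 2, Lemma 5.1]{LU}, and Tilli \cite{Til} gave an iteration-free approach to De Giorgi's theorem. Inequalities of Faber--Krahn type take the place of the Sobolev inequality in the work of Grigor'yan \cite{Gri}. The interaction between a level set and its complement is exploited in \cite{CCV,Coz}, and our way of measuring it is a variant of a lemma of Savin and Valdinoci, see \cite[Lemma 6.1]{DPV}. Closest in spirit is the paper of Arora and Jarohs \cite{AJ}, who use such a lemma to prove, without iteration, global boundedness for semilinear elliptic nonlocal problems with bounded exterior data. The time derivative is handled by the convexity argument of Alt and Luckhaus \cite{AL}.

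Section 2 contains the definitions and the statements. The energy estimate is proved in Section 3 and the theorem in Section 4. The appendix, Section 5, gives the example showing optimality and is not needed for the theorem.

\section{Preliminaries and main results}
For an open set $D\subset\R^n$, the space $W^{s,p}(D)$ consists of the functions $f$ for which
\[
\|f\|_{W^{s,p}(D)}^p=\int_D|f|^p\,dx+\int_D\int_D\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy<\infty,
\]
and $W^{s,p}_0(D)$ consists of those $f\in W^{s,p}(\R^n)$ that vanish outside $D$. We need only two elementary properties of these spaces. Multiplication by a Lipschitz function with compact support in $D$ is bounded from $W^{s,p}(D)$ to $W^{s,p}_0(D)$, see \cite[Lemmas 5.1 and 5.3]{DPV}. For $k\geq0$, the truncation $f\mapsto(f-k)_+=\max\{f-k,0\}$ does not increase the norm.

All suprema are essential suprema, and $\fint$ is the integral average. The letters $c$ and $C$ stand for positive constants that depend only on $n,p,s,\Lambda$. We write
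\[
U^-(r)=B_r(x_0)\times(t_0-r^{sp},t_0)
\]
and
\[
\Tail_\infty(u;x_0,r,t_1,t_2)=\Big(r^{sp}\sup_{t_1<t<t_2}\int_{\R^n\setminus B_r(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{\frac1{p-1}}.
\]
With $\mathcal A(a)=|a|^{p-2}a$, we set
\[
\mathcal E_t(\varphi)=\int_{\R^n}\int_{\R^n}\mathcal A\big(u(x,t)-u(y,t)\big)\big(\varphi(x,t)-\varphi(y,t)\big)K(x,y,t)\,dx\,dy.
\]

\begin{Definition}\label{defsub}
Let $u:\R^n\times(0,T)\to[0,\infty)$ be measurable, with
\[
u\in C_\loc(0,T;L^p_\loc(\Omega))\cap L^p_\loc(0,T;W^{s,p}_\loc(\Omega)),
\qquad
\sup_{0<t<T}\int_{\R^n}\frac{u(y,t)^{p-1}}{(1+|y|)^{n+sp}}\,dy<\infty.
\]
We call $u$ a weak subsolution of \eqref{maineqn} if
\begin{equation}\label{weak}
\int_{\Omega'}u^{p-1}\varphi\,dx\,\Big|_{t=t_1}^{t_2}
-\int_{t_1}^{t_2}\int_{\Omega'}u^{p-1}\partial_t\varphi\,dx\,dt
+\int_{t_1}^{t_2}\mathcal E_t(\varphi)\,dt\leq0
\end{equation}
whenever $\Omega'\times[t_1,t_2]\Subset\Omega\times(0,T)$ and $0\leq\varphi\in W^{1,p}_\loc(0,T;L^p(\Omega'))\cap L^p_\loc(0,T;W^{s,p}_0(\Omega'))$.
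\end{Definition}

This class contains the subsolutions of \cite{BGK}, which are also required to be positive and globally bounded.

\subsection*{Statement of the main results.}
Let
\[
\sigma=\frac{sp}{n+sp}
\qquad\text{and}\qquad
\gamma=\frac{p-1}{p\sigma}=\frac{(p-1)(n+sp)}{sp^2}.
\]

\begin{Theorem}\label{main}
Let $p\geq2$, $B_r(x_0)\subset\Omega$ and $r^{sp}<t_0<T$. There is a constant $C=C(n,p,s,\Lambda)$ such that every weak subsolution $u$ of \eqref{maineqn} satisfies
\begin{equation}\label{bound}
\sup_{U^-(\frac r2)}u\leq C\delta^{-\gamma}\Big(\fint_{U^-(r)}u^p\,dx\,dt\Big)^{\frac1p}
+\delta\,\Tail_\infty\big(u;x_0,\tfrac r2,t_0-r^{sp},t_0\big)
\end{equation}
for all $\delta\in(0,1)$.
\end{Theorem}

\begin{Proposition}\label{sharp}
For all $n\geq1$, $p\geq2$ and $s\in(0,1)$, Theorem \ref{main} becomes false if $\gamma$ is replaced by a smaller number, even for positive bounded subsolutions and $K=|x-y|^{-n-sp}$.
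\end{Proposition}

\begin{Remark}\label{comparison}
In \cite[Theorem 2.14]{BGK}, which we quote from the arXiv version, $p>2$, the inclusion $B_r(x_0)\subset\Omega$ is implicit, and the exponent is $\frac{(p-1)\kappa n}{sp^2}$. For $sp<n$ one has $\kappa=\frac{n+sp}n$, so this exponent is $\gamma$. For $sp\geq n$ one has $\kappa=\frac32<\frac{n+sp}n$, so by Proposition \ref{sharp} the printed estimate fails as $\delta\to0$. The iteration in \cite{BGK}, carried out with $\kappa=\frac32$, leads instead to the exponent $\frac{(p-1)\kappa}{p(\kappa-1)}=\frac{3(p-1)}p$. That version also follows from \eqref{bound}, since $\gamma\leq\frac{2(p-1)}p$ for $sp\geq n$.
\end{Remark}

\section{Energy estimate}\label{secenergy}
For $M>0$, the function $M^{-1}u(x_0+rx,t_0+r^{sp}t)$ is a weak subsolution for the kernel $r^{n+sp}K(x_0+rx,x_0+ry,t_0+r^{sp}t)$, which again satisfies \eqref{kernel}. This substitution divides each term of \eqref{bound} by $M$. We therefore take $(x_0,t_0)=(0,0)$ and $r=1$ from now on, and write $U=U^-(1)=B_1\times(-1,0)$. In this section $\delta\in(0,1)$, and $u$ is a weak subsolution with
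\begin{equation}\label{normal}
\Tail_\infty\big(u;0,\tfrac12,-1,0\big)\leq\delta^{-1}.
\end{equation}

Define
\[
\zeta(x,t)=\min\big\{1,(3-4|x|)_+\big\}\,\min\Big\{1,\frac{(1+t)_+}{1-2^{-sp}}\Big\}.
\]
This function equals $1$ on $U^-(\frac12)$, vanishes if $|x|\geq\frac34$ or $t\leq-1$, and satisfies $|\nabla\zeta|\leq4$ and $|\partial_t\zeta|\leq C$. For each $t$ it is radially nonincreasing and constant on $B_{1/2}$. Let $m=\frac{n+sp}s$. All we use about $m$ is that
\begin{equation}\label{m}
m(p-1)\geq n+sp\qquad\text{and}\qquad m\sigma>1.
\end{equation}
For a level $k\geq\frac12$, put
\[
\psi=\zeta^m,\qquad v=u\psi,\qquad w=(v-k)_+,\qquad\phi=\psi^{p-1}w,
\]
all equal to zero for $t\leq-1$, and
\[
E=\{(x,t)\in U:v(x,t)>k\},\qquad E_t=\{x:(x,t)\in E\}.
\]
Note that $\zeta>0$ on $E$.

\begin{Lemma}\label{energy}
Under the assumption \eqref{normal}, for every $k\geq\frac12$ we have
\[
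\int_Uw^p\,dx\,dt\leq C\delta^{1-p}|E|^\sigma\int_E\Big(\frac v\zeta\Big)^p\,dx\,dt.
\]
\end{Lemma}

\begin{proof}
We may assume that $|E|>0$. Let
\[
W(t)=\int_{B_1}w(x,t)^p\,dx\qquad\text{and}\qquad R=\delta^{1-p}\int_E\Big(\frac v\zeta\Big)^p\,dx\,dt.
\]

\noindent\textbf{Testing with $\phi$:} We first show that, for almost every $\tau\in(-1,0)$,
\begin{equation}\label{tested}
\frac{p-1}pW(\tau)+\int_{-1}^\tau\mathcal E_t(\phi)\,dt\leq CR.
\end{equation}
Let $G(a)=(p-1)\int_0^a(z-k)_+z^{p-2}\,dz$. Since $(z-k)_+$ is nondecreasing in $z$ and $p\geq2$,
\begin{equation}\label{G}
(a^{p-1}-b^{p-1})(a-k)_+\geq G(a)-G(b)
\quad\text{and}\quad
G(a)\geq\frac{p-1}p(a-k)_+^p
\end{equation}
for all $a,b\geq0$. For small $h>0$, let
\[
w_h(x,t)=\frac1h\int_t^{t+h}w(x,t')\chi_{(-1,\tau)}(t')\,dt'.
\]
The function $\psi^{p-1}w_h$ is admissible in \eqref{weak} with $\Omega'=B_{7/8}$, and it vanishes at $t=-1$ and at $t=\tau$. Hence
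\begin{equation}\label{steklov}
-\int_{-1}^\tau\int_{B_1}v^{p-1}\partial_tw_h\,dx\,dt+\int_{-1}^\tau\mathcal E_t(\psi^{p-1}w_h)\,dt
\leq\int_{-1}^\tau\int_{B_1}u^{p-1}w_h\,\partial_t(\psi^{p-1})\,dx\,dt.
\end{equation}
By a shift in time and \eqref{G}, the first term equals
\begin{align*}
\int_{-1}^\tau\int_{B_1}\frac{v(x,t)^{p-1}-v(x,t-h)^{p-1}}h\,w(x,t)\,dx\,dt
&\geq\fint_{\tau-h}^\tau\int_{B_1}G(v)\,dx\,dt\\
&\geq\frac{p-1}p\fint_{\tau-h}^\tau W\,dt.
\end{align*}
If $\varphi(\cdot,t)$ vanishes outside $B_{3/4}$, then H\"older's inequality on $B_{7/8}\times B_{7/8}$, together with \eqref{normal} for the remaining pairs, shows that $\mathcal E_t(\varphi)$ converges absolutely and
\[
|\mathcal E_t(\varphi)|\leq C\big(\|u(\cdot,t)\|_{W^{s,p}(B_{7/8})}^{p-1}+\delta^{1-p}\big)\|\varphi(\cdot,t)\|_{W^{s,p}(\R^n)}.
\]
Since $w_h\to w$ in $L^p(-1,\tau;W^{s,p}(\R^n))$, we may thus let $h\to0$ in \eqref{steklov} whenever $\tau$ is a Lebesgue point of $W$. The limiting integrand on the right vanishes outside $E$, and on $E$ it is at most $Cv^{p-1}w/\zeta\leq C(v/\zeta)^p$. This proves \eqref{tested}.

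\medskip
Next we bound $\mathcal E_t(\phi)$ from below for almost every fixed $t$, which we drop from the arguments of functions. Let $D(x,y)=\mathcal A(u(x)-u(y))(\phi(x)-\phi(y))$. By symmetry it is enough to integrate over the pairs with $\phi(x)>\phi(y)$, and for these $x\in E_t$. Thus
\begin{equation}\label{split}
\mathcal E_t(\phi)=2\int_{E_t}\big(J_1(x)+J_2(x)+J_3(x)\big)\,dx,
\end{equation}
where $J_1,J_2,J_3$ are the integrals of $D(x,y)K(x,y)$ over those $y$ with $\phi(y)<\phi(x)$ for which, respectively,
\[
\zeta(y)\geq\zeta(x),\qquad\tfrac12\zeta(x)\leq\zeta(y)<\zeta(x),\qquad\zeta(y)<\tfrac12\zeta(x).
\]
Observe that $D$ has the sign of $u(x)-u(y)$ in all three integrals.

\medskip
\noindent\textbf{Estimate of $J_1$:} The expression $\phi=\psi^{p-1}(u\psi-k)_+$ is nondecreasing in $u$ and in $\psi$. Hence $\psi(y)\geq\psi(x)$ and $\phi(y)<\phi(x)$ force $u(y)<u(x)$, and $D\geq0$. Moreover, every $y\notin E_t$ with $\zeta(y)\geq\zeta(x)$ satisfies $\phi(y)=0$ and
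\[
\psi(x)\big(u(x)-u(y)\big)\geq v(x)-v(y)\geq w(x),
\]
so that $D\geq w(x)^p$ for such $y$.

Let $0<\rho\leq\frac12$. There is a ball $B$ of radius $\rho$ inside $B_{2\rho}(x)$ on which $\zeta\geq\zeta(x)$: its centre is $0$ if $|x|\leq\rho$, and $x-\rho x/|x|$ otherwise. Integrating only over $B\setminus E_t$, we get
\begin{equation}\label{J1}
J_1(x)\geq c\rho^{-n-sp}\big(|B_\rho|-|E_t|\big)_+\,w(x)^p.
\end{equation}

\noindent\textbf{Estimate of $J_2$:} Only points with $u(y)>u(x)$ contribute negatively. We have
\[
\phi(x)=u(x)\psi(x)^p-k\psi(x)^{p-1}
\quad\text{and}\quad
\phi(y)\geq u(y)\psi(y)^p-k\psi(x)^{p-1}.
\]
Subtracting and applying the mean value theorem to $\psi^p=\zeta^{mp}$, we find
\[
\big(\phi(x)-\phi(y)\big)+\psi(y)^p\big(u(y)-u(x)\big)
\leq u(x)\big(\psi(x)^p-\psi(y)^p\big)
\leq C\psi(x)^p\,\frac{u(x)|x-y|}{\zeta(x)}.
\]
Both terms on the left are positive, so each is bounded by the right-hand side. Since $\psi(y)\geq2^{-m}\psi(x)$, it follows that
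\[
-D=\big(u(y)-u(x)\big)^{p-1}\big(\phi(x)-\phi(y)\big)\leq C\Big(\frac{v(x)}{\zeta(x)}\Big)^p|x-y|^p.
\]
Here $y\in B_1$, because $\zeta(y)>0$. As $\int_{B_1}|x-y|^{p-n-sp}\,dy\leq C$, we obtain
\begin{equation}\label{J2}
J_2(x)\geq-C\Big(\frac{v(x)}{\zeta(x)}\Big)^p.
\end{equation}

\noindent\textbf{Estimate of $J_3$:} Now $y\notin B_{1/2}$ and $|x-y|\geq\zeta(x)/8$, so that $|y|\leq|x-y|+1\leq9|x-y|/\zeta(x)$. Since $-D\leq u(y)^{p-1}\phi(x)$, the first condition in \eqref{m} gives
\[
-DK\leq C\zeta(x)^{m(p-1)-n-sp}\,w(x)\frac{u(y)^{p-1}}{|y|^{n+sp}}\leq Cw(x)\frac{u(y)^{p-1}}{|y|^{n+sp}}.
\]
On $E$ we have $v>\frac12$, and so $w\leq v\leq2^{p-1}(v/\zeta)^p$. By \eqref{normal},
\begin{equation}\label{J3}
J_3(x)\geq-C\delta^{1-p}\Big(\frac{v(x)}{\zeta(x)}\Big)^p.
\end{equation}

\noindent\textbf{Choice of $\rho$:} Inserting \eqref{split}--\eqref{J3} into \eqref{tested} yields
\[
\sup_{-1<t<0}W(t)\leq CR
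\qquad\text{and}\qquad
\int_{-1}^0\big(|B_\rho|-|E_t|\big)_+W(t)\,dt\leq C\rho^{n+sp}R.
\]
Since $|B_\rho|\leq(|B_\rho|-|E_t|)_++|E_t|$ and $\int_{-1}^0|E_t|\,dt=|E|$, these two bounds give
\[
|B_\rho|\int_{-1}^0W(t)\,dt\leq C\big(\rho^{n+sp}+|E|\big)R.
\]
The lemma follows on taking $\rho=\frac12\big(|E|/|U|\big)^{\frac1{n+sp}}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $N=\int_Uu^p\,dx\,dt$. There is nothing to prove unless $0<N<\infty$. It suffices to find $c_0=c_0(n,p,s,\Lambda)>0$ such that every weak subsolution satisfying \eqref{normal} has the property
\begin{equation}\label{claim}
\sup_{U^-(\frac12)}u>1\quad\Longrightarrow\quad N^{\frac1p}\geq c_0\delta^\gamma.
\end{equation}
Indeed, for an arbitrary subsolution $u$, let
\[
M=2c_0^{-1}\delta^{-\gamma}N^{\frac1p}+\delta\,\Tail_\infty\big(u;0,\tfrac12,-1,0\big).
\]
Then $u/M$ satisfies \eqref{normal} but not the conclusion of \eqref{claim}. Hence $u\leq M$ almost everywhere in $U^-(\frac12)$, which is \eqref{bound}.

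To prove \eqref{claim}, we keep the notation of Section \ref{secenergy} and let the level vary. Define
\[
Z(k)=\int_{U\cap\{v>k\}}v^p\,dx\,dt\leq N
\qquad\text{and}\qquad
Y(k)=\int_k^\infty\frac{Z(l)}{l^2}\,dl=\frac1k\int_Uv^{p-1}(v-k)_+\,dx\,dt,
\]
where the last equality is Fubini's theorem. Let $k\in[\frac12,1]$. Then $|E|\leq2^pZ(k)$. On $E$ we have $v/\zeta=u^{1/m}v^{1-1/m}$, so H\"older's inequality gives
\[
\int_E\Big(\frac v\zeta\Big)^p\,dx\,dt\leq N^{\frac1m}Z(k)^{1-\frac1m}.
\]
By H\"older's inequality once more and Lemma \ref{energy},
\begin{equation}\label{YZ}
Y(k)\leq2Z(k)^{1-\frac1p}\Big(\int_Uw^p\,dx\,dt\Big)^{\frac1p}\leq\lambda Z(k)^{1+\beta},
\end{equation}
where
\[
\lambda=C\big(\delta^{1-p}N^{\frac1m}\big)^{\frac1p}
\qquad\text{and}\qquad
\beta=\frac1p\Big(\sigma-\frac1m\Big).
\]
The second condition in \eqref{m} says that $\beta>0$.

Suppose that $\sup_{U^-(1/2)}u>1$. Since $v=u$ on $U^-(\frac12)$, the Lipschitz function $Y$ is positive on $[\frac12,1]$. Almost everywhere in this interval, \eqref{YZ} gives $-Y'\geq Z\geq(Y/\lambda)^{1/(1+\beta)}$, that is,
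\[
-\frac d{dk}\,Y^{\frac\beta{1+\beta}}\geq\frac\beta{1+\beta}\,\lambda^{-\frac1{1+\beta}}.
\]
We integrate over $[\frac12,1]$ and use $Y(\frac12)\leq2N$ to get
\[
c\leq\lambda\,Y(\tfrac12)^\beta\leq C\big(\delta^{1-p}N^\sigma\big)^{\frac1p}.
\]
As $\gamma=\frac{p-1}{p\sigma}$, this is the conclusion of \eqref{claim}, and the theorem is proved.\qed

\begin{Remark}
The estimate \eqref{bound} holds for $1<p<2$ as well. Take any $m$ satisfying \eqref{m}, and let $g=v^{p-2}w^2$ on $E$ and $g=0$ elsewhere. Then $G(v)\geq\frac{p-1}2g$ and $w^p\geq g$, so the proof of Lemma \ref{energy} applies with $g$ in place of $w^p$. In \eqref{YZ} one uses $Y\leq2Z^{1/2}(\int_Ug\,dx\,dt)^{1/2}$. This turns $\frac1p$ into $\frac12$ in $\lambda$ and $\beta$, and leads to the same inequality $\delta^{1-p}N^\sigma\geq c$.
\end{Remark}

\section{Appendix}
\subsection{Proof of Proposition \ref{sharp}}
The example is a narrow bump, which becomes a subsolution once the exterior values are large enough. Let $K=|x-y|^{-n-sp}$ and $\Omega=B_2$. As before, $r=1$ and coordinates are translated so that $(x_0,t_0)=(0,0)$. Fix $f\in C_0^\infty(U)$ with $f\geq0$ and $\max f=1$. For $0<\epsilon<\frac12$ and $H>0$, set
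\[
f_\epsilon(x,t)=f\Big(\frac x\epsilon,\frac t{\epsilon^{sp}}\Big)
\qquad\text{and}\qquad
u=\epsilon^{\frac{n+sp}p}+f_\epsilon+(1+H)\chi_{B_4\setminus B_3}(x).
\]
The function $u$ is positive and bounded, and it is smooth for $x\in\Omega$.

Since $\mathcal A$ is odd and $|\mathcal A(a)-\mathcal A(b)|\leq(p-1)\max\{|a|,|b|\}^{p-2}|a-b|$, we have
\[
\big|\mathcal A\big(f(x,t)-f(x+z,t)\big)+\mathcal A\big(f(x,t)-f(x-z,t)\big)\big|\leq C\min\{|z|^p,1\}.
\]
Thus the principal value defining $\mathcal Lf$ converges uniformly and is bounded. By scaling, $|\mathcal Lf_\epsilon|\leq C\epsilon^{-sp}$. Let $x\in\Omega$. For $y\in B_4\setminus B_3$ we have $u(x,t)-u(y,t)\leq-H$ and $f_\epsilon(x,t)-f_\epsilon(y,t)\geq0$, and for all other $y$ these two differences agree. Therefore, for $x\in\Omega$,
\[
\partial_t(u^{p-1})+\mathcal Lu\leq\partial_t(u^{p-1})+\mathcal Lf_\epsilon-cH^{p-1}\leq C\epsilon^{-sp}-cH^{p-1}.
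\]
The right-hand side vanishes for $H=C_1\epsilon^{-sp/(p-1)}$ with a suitable $C_1$ independent of $\epsilon$. The symmetry of $K$ and the uniform convergence of the principal value give $\mathcal E_t(\varphi)=\int_\Omega\varphi\,\mathcal Lu\,dx$ for every test function $\varphi$. Hence $u$ is a weak subsolution.

With a constant $C_2\geq1$ independent of $\epsilon$, we have
\[
\sup_{U^-(\frac12)}u\geq1,\qquad
\Big(\fint_Uu^p\,dx\,dt\Big)^{\frac1p}\leq C_2\epsilon^{\frac{n+sp}p},\qquad
\Tail_\infty\big(u;0,\tfrac12,-1,0\big)\leq C_2\epsilon^{-\frac{sp}{p-1}}.
\]
Choose $\delta=(2C_2)^{-1}\epsilon^{sp/(p-1)}\in(0,1)$, so that $\epsilon^{(n+sp)/p}=(2C_2\delta)^\gamma$. If \eqref{bound} held with an exponent $\gamma'<\gamma$, we would get $1\leq C\delta^{\gamma-\gamma'}+\frac12$ with $C$ independent of $\epsilon$. This is false for small $\epsilon$.\qed

\end{document}
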